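\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\def\Rq{\refstepcounter{prop}\medskip\noindent\theprop. \emph{Remark.} }
\def\dem{\noindent\underline{Proof} : }
\def\fin{\hfill$\square$\medskip}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Kum{\mathrm{Kum}}
\def\Fr{\mathrm{Fr}}
\def\Pf{\mathrm{Pf}}
\def\red{\mathrm{red}}
\def\eps{\varepsilon}

\begin{document}

\title{The Frobenius action on rank $2$ vector bundles over genus $2$ curves in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf\underline{Abstract}}\end{center}

For a genus 2 curve in odd characteristic $p$, Frobenius pull-back of rank 2 bundles with trivial determinant is a rational map $V$ between two copies of $\P^3$. Ducrohet showed that, for a general curve and $p\leq7$, it is determined by its restriction to 30 lines which come from Prym varieties. We treat all curves and all odd $p$. Among maps given by forms of degree $p$, the lines determine $V$ exactly when $p\leq 7$. Among those which, like $V$, are defined along the Kummer surface and pull the Kummer surface back to the Kummer surface plus a double divisor, they determine $V$ exactly when one of the 15 Prym curves is ordinary, with no bound on $p$. We also give the equations of $V$ in closed form, for every curve, by means of one Pfaffian of size $3(p-1)$.

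\section{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p=2m+1$ and a smooth, proper, connected curve $X$ of genus 2 over $k$, with Jacobian $J$. An index 1 on an object attached to $X$ indicates its twist by the Frobenius of $k$. We write $M_X$ for the moduli space of semi-stable rank 2 bundles with trivial determinant on $X$. By [NR] it is a $\P^3$, in which the non-stable bundles form the Kummer quartic $\Kum_X=\{K=0\}$. Pull-back by the relative Frobenius $F:X\to X_1$ gives the generalized Verschiebung
$$V:M_{X_1}\dashrightarrow M_X,$$
which is defined by four forms of degree $p$ ([LP2]).

Each non-zero $\tau\in J[2]$ fixes two lines of $M_X$ pointwise. Both are quotients of the Prym variety $P_\tau$, an elliptic curve. On these 30 \emph{invariant lines}, $V$ is induced by the Verschiebung isogenies of the $P_\tau$.

For $p=3$, Laszlo and Pauly [LP2] identified $V$ with the polar map of a Kummer quartic, and they found a surface $S$ with
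\begin{equation}\label{double}
V^{-1}(\Kum_X)=\Kum_{X_1}+2S .
\end{equation}

For $p=3,5,7$ and $X$ general, Ducrohet proved that the invariant lines determine $V$, and he deduced its equations with a computer ([Du1], Theorem 4.16 and Section 5). The later article [Du2] adds general curves of genus 3, for the same three primes, and proves (\ref{double}) for these primes and a general curve of genus 2. The divisor $V^{-1}(\Kum_X)$ is studied further in [Du3].

For $p\geq11$, it is observed in [Du1] that the method stops for dimension reasons. Much is known about the degree of $V$ ([LnP], [KW], [Zh]), but we know of no earlier result giving its equations or recovering it from the lines.

Call a rational map $\Phi:M_{X_1}\dashrightarrow M_X$ \emph{admissible} if it is given by four forms of degree $p$ with no common zero on $\Kum_{X_1}$ and if it satisfies (\ref{double}), that is,
$$K(\Phi)=K_1S_\Phi^2$$
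for some non-zero form $S_\Phi$. No equivariance under $J[2]$ is required. The map $V$ is always admissible (Proposition \ref{adm}). Our main result is Theorem \ref{main} :

\medskip
\noindent{\bf Theorem} {\it Let $X$ be any smooth curve of genus 2 in any odd characteristic $p$. Consider the rational maps $\Phi:M_{X_1}\dashrightarrow M_X$ given by forms of degree $p$ which have the same restriction as $V$ to each invariant line.

(1) If $p\leq7$, then $V$ is the only one. If $p\geq11$, there are infinitely many, even among $J[2]$-equivariant maps.

(2) The map $V$ is the only admissible one if and only if at least one of the 15 elliptic curves $P_\tau$ is ordinary.}

\medskip
For a given $p$, the condition in (2) excludes finitely many curves. It does exclude $Y^2=x^5-x$ in characteristic 31. Our second result, Theorem \ref{pf}, has no exception. It gives $V$ in terms of the branch points $e_1,\dots,e_6\in k$ of $X\to\P^1$. Put
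\begin{equation}\label{B}
B(y)=\begin{pmatrix}
0&y_0&-y_3&-y_3&y_2&y_2\\
-y_0&0&-y_3&-y_3&y_2&y_2\\
y_3&y_3&0&y_0&-y_1&-y_1\\
y_3&y_3&-y_0&0&-y_1&-y_1\\
-y_2&-y_2&y_1&y_1&0&y_0\\
-y_2&-y_2&y_1&y_1&-y_0&0
\end{pmatrix}.
\end{equation}

\noindent{\bf Theorem} {\it For every $X$ and every odd $p$, there are theta coordinates in which $V=(V_0:V_1:V_2:V_3)$, where
$$V_0(y)=y_0^{1-m}\ \Pf\left(B_{ij}(y)\,\frac{(e_j-e_i)^r(e_i-e_j)^s}{(r+s)!}\right)_{(i,r),\,(j,s)}
\qquad(1\leq i,j\leq6,\ \ 1\leq r,s\leq m),$$
and where $V_1,V_2,V_3$ are obtained from $V_0$ by the permutations $(01)(23)$, $(02)(13)$, $(03)(12)$ of the variables.}

\medskip
Section 2 sets up the description of $M_X$ by isotropic subspaces, which is due to Desale and Ramanan [DR] (see [vG] for its relation with theta functions). In Section 3 we show that Frobenius acts on these subspaces by a simple operation of linear algebra. Section 4 proves the first theorem by comparing $\Phi$ and $V$ to successive orders along $\Kum_{X_1}$. The vanishing condition used there is modelled on Raynaud's ``Dirac property'' of the theta divisor of locally exact differentials (see [To], 1.2.7). Section 5 derives the Pfaffian. For multiplication by $p$ on an elliptic curve, determinantal formulae can be found in the appendix of [SYZ].

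\section{The moduli space $M_X$}

\subsection{Preliminaries}

Let $\Theta$ be a symmetric theta divisor on $J$ and let $\kappa:J\to M_X$ be the map $L\mapsto[L\oplus L^{-1}]$. We use the following facts ([NR]; see [Du1], Section 2, for odd characteristic). The space $M_X$ is isomorphic to $\P^3$ and $\kappa^*\O(1)\cong\O(2\Theta)$. The map $\kappa$ identifies $J/\{\pm1\}$ with the irreducible quartic $\Kum_X$, whose singular points are the 16 nodes $\kappa(J[2])$. The group $J[2]$ acts faithfully on $M_X$ by tensor product. Between divisors or line bundles on an abelian variety, $\equiv$ means algebraic equivalence.

Let $\rho:X\to\P^1$ be the double cover and $\iota$ its involution. Choose a coordinate $x$ on $\P^1$ for which the branch points $e_1,\dots,e_6$ are finite. Let $w_i\in X$ lie over $e_i$, and put $W=\sum w_i$ and $D_\infty=\rho^*(\infty)$. Set $\eps_i=(-1)^{i-1}$ and choose a formal parameter $t_i$ at $w_i$ with $t_i^2=\eps_i(x-e_i)$. On $k^6$ we consider the quadratic forms
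$$q(z)=\sum\eps_iz_i^2,\qquad Q(z)=\sum\eps_ie_iz_i^2 .$$

\subsection{Isotropic subspaces}

Let $E$ be semi-stable of rank 2, with a trivialization of $\det E$. The involution $\iota$ lifts to $\mathcal E=E\otimes\iota^*E$ by exchange of the factors. It preserves the symmetric form $(u\otimes v,u'\otimes v')=(u\wedge u')(v\wedge v')$. The $(-1)$-eigenspace in the fibre at $w_i$ is spanned by $\eta_i=u\otimes v-v\otimes u$, where $u\wedge v=1$, and $(\eta_i,\eta_i)=2$.

Let $H(E)$ be the space of $\iota$-invariant sections of $\mathcal E(W-D_\infty)$, viewed as rational sections of $\mathcal E$. Since $\iota^*t_i=-t_i$, the polar part of $s\in H(E)$ at $w_i$ is $z_i(s)\eta_i/t_i$ for a scalar $z_i(s)$. Let $\Lambda(E)$ be the image of $z:H(E)\to k^6$. It does not depend on the trivialization of $\det E$.

\begin{lem}\label{DR}
The map $z$ is injective and $\Lambda(E)$ is a 3-dimensional isotropic subspace for $q$. The rule $E\mapsto\Lambda(E)$ defines a morphism on $M_X$.
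\end{lem}
\dem The kernel of $z$ lies in $\mathrm{Hom}(E^*,\iota^*E(-D_\infty))$, which is zero by semi-stability. For $s\in H(E)$, the function $(s,s)$ is a rational function of $x$ which vanishes twice at infinity. Its polar parts give
$$(s,s)=2\sum\frac{\eps_iz_i(s)^2}{x-e_i}.$$
Expanding at infinity, we get
\begin{equation}\label{infty}
q(z(s))=0,\qquad 2Q(z(s))=(xs,xs)(\infty).
\end{equation}
In particular $\dim H(E)\leq3$.

Let $\mathcal U$ be the invariant part of $\rho_*\mathcal E(W)$. Formally at $w_i$, the bundle $\mathcal E$ has a frame made of three invariant sections and one anti-invariant section. Dividing the last one by $t_i$ gives a frame of $\mathcal U$. So $\mathcal E$ has colength 6 in $\rho^*\mathcal U$, whence $\deg\mathcal U=3$ and $\chi(\mathcal U(-1))=3$. As $H(E)=H^0(\mathcal U(-1))$, we conclude that $\dim H(E)=3$ and $H^1(\mathcal U(-1))=0$. The construction therefore commutes with base change in families, and the coarse moduli property gives the morphism. \fin

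\subsection{Theta coordinates and the Kummer quartic}

Write $z_{2a-1}=u_a+v_a$ and $z_{2a}=u_a-v_a$ for $a=1,2,3$, so that $q=4\sum u_av_a$. Identify $k^6$ with $\bigwedge^2k^4$ by taking $u=(\omega_{01},\omega_{02},\omega_{03})$ and $v=(\omega_{23},\omega_{31},\omega_{12})$. By Klein's correspondence, $y\mapsto\Lambda_y=y\wedge k^4$ is an isomorphism from $\P^3$ onto one of the two families of isotropic 3-spaces. The bundle with fibres $\Lambda_y$ has determinant $\O(-2)$. For $y_0=1$,
\begin{equation}\label{graph}
\Lambda_y=\{(u,v)\mid v=A(y)u\},\qquad
A(y)=\begin{pmatrix}0&-y_3&y_2\\ y_3&0&-y_1\\ -y_2&y_1&0\end{pmatrix}.
\end{equation}
Changing the sign of $t_1$ exchanges the two families. We choose this sign so that the $\Lambda(E)$ are of the form $\Lambda_y$, and we obtain a morphism $M_X\to\P^3$.

In what follows $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$. Let $\pi_a$ be the permutation $(0a)(bc)$ of the coordinates $y_i$. Let $\mathcal G\subset\mathrm{PGL}_4$ be the group of order 16 generated by the $\pi_a$ and by the changes of sign of two coordinates. It is the image of the standard Heisenberg group. Finally, put $d_a=e_{2a-1}-e_{2a}$ and $n_a=e_{2a-1}+e_{2a}$.

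\begin{prop}\label{coord}
The morphism $M_X\to\P^3$ is an isomorphism and carries $J[2]$ to $\mathcal G$. In other words, the $y_i$ are theta coordinates. The surface $\Kum_X$ is defined by the discriminant of $Q|_{\Lambda_y}$, which is $d_1d_2d_3$ times
\begin{equation}\label{K}
K=\sum_iy_i^4+2k_0\,y_0y_1y_2y_3+\sum_ak_a(y_0^2y_a^2+y_b^2y_c^2),
\end{equation}
where
$$k_c=\frac{d_a^2+d_b^2-(n_a-n_b)^2}{d_ad_b},\qquad
k_0=\frac{\sum_c(d_c^2-n_c^2)(n_b-n_a)}{d_1d_2d_3}.$$
\end{prop}
\dem Take $E=L\oplus L^{-1}$ and put $N=L\otimes\iota^*L^{-1}\cong L^2$. Then $\mathcal E$ is the sum of $N\oplus\iota^*N$ and of the two bundles $(L\otimes\iota^*L)^{\pm1}$. On the fibres of the last two at the $w_i$, the involution acts trivially, so they contribute nothing to $H(E)$. Hence $H(E)=H^0(N(W-D_\infty))$.

Apply this to the Poincar\'e bundle normalized at $w_1$. The pull-back to $J$ of the bundle $(\Lambda_y)$ is then the pull-back of a Picard bundle by multiplication by 2, and its determinant is $\equiv-4\Theta$. So the bundle $\O(1)$ of the target pulls back to a bundle $\equiv2\Theta$. The morphism $M_X\to\P^3$ is thus given by linear forms, and it is an isomorphism.

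Let $\tau\in J[2]$ and fix $\tau^2\cong\O_X$. The bundle $\tau\otimes\iota^*\tau$ is equivariantly trivial, which gives $H(E\otimes\tau)=H(E)$. These two trivializations differ by an isomorphism $\gamma:\iota^*\tau\to\tau$. Since $\gamma\circ\iota^*\gamma$ is a constant, the six scalars $\gamma(w_i)$ have the same square. So $\tau$ acts on the subspaces $\Lambda(E)$ by changing the signs of some $z_i$. The number of signs is even, because the family is preserved. The even changes of sign, modulo $\pm1$, form a group of order 16, which is therefore $J[2]$. The generators of $\mathcal G$ act on $\bigwedge^2k^4$ by such changes of sign, so $\mathcal G=J[2]$.

The discriminant of $Q|_{\Lambda_y}$ is a section of $\O(4)$. For $E=L\oplus L^{-1}$, formula (\ref{infty}) shows that $Q|_{\Lambda(E)}$ factors through a fibre of $N\oplus\iota^*N$, which is a plane. So the discriminant vanishes on $\Kum_X$. In the chart (\ref{graph}), the matrix of $Q|_{\Lambda_y}$ has entries
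$$Q_{aa}=d_a+d_by_c^2+d_cy_b^2,\qquad Q_{ab}=Q_{ba}=(n_b-n_a)y_c-d_cy_ay_b .$$
Expanding its determinant gives (\ref{K}). \fin

\subsection{The invariant lines}

By Proposition \ref{coord}, the invariant lines are the 6 coordinate lines and the 24 lines
$$y_a=\zeta y_0,\quad y_c=\pm\zeta y_b\qquad(\zeta^4=1).$$
They are defined over $\F_{p^2}$. Their union $\Gamma$ is connected, since each of them meets a coordinate line. The first assertion below is the linear algebra behind [Du1], Theorem 4.16. We include a short proof.

\begin{lem}\label{septic}
No non-zero form of degree $\leq7$ vanishes on $\Gamma$. The octic
$$R=(y_0^2y_1^2-y_2^2y_3^2)(y_0^2y_2^2-y_1^2y_3^2)$$
vanishes on $\Gamma$.
\end{lem}
\dem The second assertion is checked by substitution. For the first, it is enough to treat degree 7. Put $Y_i=y_i^2$. After decomposing under the even changes of sign and applying some $\pi_a$, we may assume that the form is $y_0f(Y)+y_1y_2y_3g(Y)$, with $f$ a cubic and $g$ a quadric. As $\Gamma$ is stable under $y_1\mapsto-y_1$, both terms vanish on $\Gamma$.

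In the coordinates $Y$, the 24 lines map onto the six edges of the tetrahedron with faces $l_0=\sum Y_i$ and $l_a=Y_0+Y_a-Y_b-Y_c$. Hence $g=0$ and $f=\sum_i\lambda_i\prod_{j\neq i}l_j$. Moreover $f$ vanishes on the line $Y_b=Y_c=0$, where $l_0=l_a$ and $l_b=l_c$. This gives $\lambda_0+\lambda_a=\lambda_b+\lambda_c=0$ for each $a$, so $f=0$. \fin

\section{The generalized Verschiebung}

All choices made for $X$ are transported to $X_1$ by twisting. Thus $X_1$ has branch points $e_i^p$, its formal parameters pull back under $F$ to the $t_i^p$, and $Q_1$, $K_1$ are obtained from $Q$, $K$ by raising the coefficients to the power $p$. We write $y_i$ for the coordinates, and $\Gamma$ for the union of the lines, on both moduli spaces. The relative Frobenius of $M_X$ is then $\Fr:(y_i)\mapsto(y_i^p)$.

Let $V_0,\dots,V_3$ be coprime forms of degree $p$ defining $V$ ([LP2]). They have no common zero at $[E_1]$ if $F^*E_1$ is semi-stable. This applies on $\Kum_{X_1}$, where $V\kappa_1=\kappa V_J$ with $V_J=F^*:J_1\to J$. On the other hand, they do have common zeros, whatever the curve ([LnP], Theorem 1 and the discussion following it).

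\subsection{Frobenius and isotropic subspaces}

Let $U$ be the space of polynomials in $x$ of degree $<p$. Let $\langle f,g\rangle$ be the coefficient of $x^{p-1}$ in $fg$. This is a non-degenerate symmetric form on $U$. For any $e\in k$, it is also the coefficient of $(x-e)^{p-1}$ in the expansion of $fg$ at $e$, because $\binom n{p-1}=0$ in $k$ for $p\leq n\leq2p-2$.

Let $I_i\subset U$ consist of the multiples of $(x-e_i)^{m+1}$. It is isotropic of dimension $m$, and $I_i^\perp$ consists of the multiples of $(x-e_i)^m$. For $f\in I_i^\perp$, let $\ell_i(f)$ be the value at $e_i$ of $f/(\eps_i(x-e_i))^m$. Then $\langle f,f\rangle=\ell_i(f)^2$.

For an isotropic 3-space $\Lambda\subset k^6$, we regard $\Lambda\otimes U$ as a subspace of $U^6$ and we set
$$\Sigma(\Lambda)=(\Lambda\otimes U)\cap\bigoplus_iI_i^\perp,\qquad
\red(\Lambda)=\ell(\Sigma(\Lambda))\subset k^6,$$
where $\ell=(\ell_1,\dots,\ell_6)$. The space $\red(\Lambda)$ is again an isotropic 3-space. Indeed, give $U^6$ the form $\sum\eps_i\langle f_i,g_i\rangle$, and put $L=\Lambda\otimes U$ and $I=\bigoplus I_i$. Since $L^\perp=L$, we have
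$$((L\cap I^\perp)+I)^\perp=(L+I)\cap I^\perp=(L\cap I^\perp)+I,$$
and $\ell$ is an isometry from $I^\perp/I$ onto $(k^6,q)$.

\begin{prop}\label{red}
If $E_1$ and $F^*E_1$ are semi-stable, then $\Lambda(F^*E_1)=\red(\Lambda(E_1))$.
\end{prop}
\dem Let $f=(f_i)\in\Sigma(\Lambda(E_1))$. Write $f=\sum_{n<p}x^nz(s_n)$ with $s_n\in H(E_1)$, and put
$$s=\sum_{n<p}x^nF^*s_n .$$
This is an invariant rational section of $F^*\mathcal E_1=F^*E_1\otimes\iota^*F^*E_1$. Each $F^*s_n$ vanishes to order $p$ on $D_\infty$, so $s$ vanishes on $D_\infty$.

Extend $\eta_i$ to a local section $\tilde\eta_i$ of $\mathcal E_1$. Up to a regular section, $s$ is equal near $w_i$ to $f_i\,t_i^{-p}F^*\tilde\eta_i$. Now $f_i=t_i^{p-1}(\ell_i(f_i)+O(t_i^2))$. So $s$ has at most simple poles, it lies in $H(F^*E_1)$, and $z(s)=\ell(f)$. Thus $\red(\Lambda(E_1))\subset\Lambda(F^*E_1)$, and both spaces have dimension 3. \fin

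\subsection{The inverse image of the Kummer surface}

We first recall the description of the lines ([Du1], Corollary 2.14, Proposition 3.3, Lemma 3.4 and Remark 3.5, which rest on [Mu]). Let $\varpi:\tilde X\to X$ be the \'etale double cover attached to $\tau\neq0$, and let $\delta\in J$ satisfy $\delta^2=\tau$. The map $L\mapsto[\varpi_*L\otimes\delta]$ identifies $P_\tau/\{\pm1\}$ with an invariant line $\Delta$, and every invariant line arises so. The line $\Delta$ meets $\Kum_X$ transversally, in the image of $P_\tau[2]$. Every translation by a point of $P_\tau[2]$ is induced on $\Delta$ by an element of $J[2]$.

Since $\varpi$ is \'etale, $F^*\varpi_{1*}=\varpi_*F^*$. Also $F^*\delta_1$ is $\delta$ or $\delta\otimes\tau$. Hence, for any $X$, the map $V$ is defined along the twisted line $\Delta_1=\Fr(\Delta)$, and $V:\Delta_1\to\Delta$ is induced by the Verschiebung of $P_\tau$. In particular $K(V)\neq0$.

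\begin{prop}\label{adm}
There is a form $S$ of degree $2p-2$ with $K(V)=K_1S^2$. Thus $V$ is admissible.
\end{prop}
\dem We work at the generic point $y$ of $M_{X_1}$. There $\Lambda_{V(y)}=\red(\Lambda_y)$, since this equality holds at the closed points of a dense open set. For $f\in\Sigma(\Lambda_y)$, let $f^{\rm top}\in\Lambda_y$ be the coefficient of $x^{p-1}$. Consider the function
$$\sum_i\frac{\eps_if_i(x)^2}{x^p-e_i^p}.$$
It has at most simple poles at the $e_i$, with residues $\eps_i\ell_i(f_i)^2$. As $\Lambda_y$ is isotropic, $\sum\eps_if_i^2=0$, so the expansion at infinity is $Q_1(f^{\rm top})x^{-2}+O(x^{-3})$. The function is therefore $\sum\eps_i\ell_i(f_i)^2/(x-e_i)$, and comparing the coefficients of $x^{-2}$ gives
\begin{equation}\label{isom}
Q(\ell(f))=Q_1(f^{\rm top}).
\end{equation}
A linear section of $\ell:\Sigma(\Lambda_y)\to\Lambda_{V(y)}$ now gives a linear map $\Lambda_{V(y)}\to\Lambda_y$ which pulls $Q_1$ back to $Q$. So the two discriminants agree up to a square in the function field. By Proposition \ref{coord}, the form $K(V)$ has odd order along $\Kum_{X_1}$ and even order along every other prime divisor. \fin

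\subsection{Two consequences of the Prym description}

\begin{lem}\label{prym}
(1) If $P_\tau$ is ordinary, then $S$ vanishes at no point of $\Delta_1\cap\Kum_{X_1}$.

(2) The polynomial map $(V_i):k^4\to k^4$ commutes with the $\pi_a$ and with the changes of sign of two coordinates.
\end{lem}
\dem (1) The Verschiebung of $P_\tau$ is \'etale, and the quotient maps to $\Delta_1$ and $\Delta$ have ramification index 2 at the 2-torsion points. So $V:\Delta_1\to\Delta$ is unramified at the points in question. Since $K|_\Delta$ has simple zeros, $K(V)|_{\Delta_1}$ has a simple zero at each of them.

(2) Let $\gamma$ be one of these matrices. It represents some $\tau$ on $M_X$ and $\tau_1$ on $M_{X_1}$. As $F^*\tau_1=\tau$, we have $V\circ\gamma=\lambda\,\gamma\circ V$ for a scalar $\lambda$. The vectors fixed by $\gamma$ give an invariant line which is defined over $\F_p$. So $V$ maps a non-zero fixed vector to a non-zero fixed vector, and $\lambda=1$. \fin

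\section{Determining the Verschiebung from the invariant lines}

\subsection{Admissible maps along the Kummer surface}

\begin{lem}\label{lift}
Let $\Phi$ be admissible. There are an isogeny $\phi:J_1\to J$ with $\phi^*\Theta\equiv p\,\Theta_1$ and a point $c\in J[2]$ such that $\Phi(\kappa_1(a))=\kappa(\phi(a)+c)$ for all $a\in J_1$.
\end{lem}
\dem The morphism $\Phi\kappa_1:J_1\to\Kum_X$ pulls $\O(1)$ back to $\O(2p\,\Theta_1)$, so it is finite. Pulling $\kappa$ back gives an \'etale double cover of the complement of a finite subset of $J_1$. By purity it extends to an \'etale cover $J'\to J_1$, and the rational map $J'\dashrightarrow J$ extends to a morphism $\psi$.

Suppose that $J'$ is connected. By the theorem of Serre and Lang it is an abelian surface, and the covering involution is a translation by some $a_0$. Then $\psi(a+a_0)=-\psi(a)$, while $\psi(a+a_0)-\psi(a)$ is constant. So $\psi$ is constant, which is absurd.

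The cover is thus trivial, and $\Phi\kappa_1$ lifts to a finite morphism $\psi=\phi+c:J_1\to J$, with $\phi$ an isogeny. We have $\psi(-a)=\pm\psi(a)$, with a sign independent of $a$. The sign $+$ would give $2\phi=0$. So the sign is $-$, and $2c=0$. \fin

For such an isogeny, let $\mathcal I\subset\O_{J_1}$ be the ideal of the subscheme $\phi^{-1}(J[2])$, which need not be reduced. Let $\mathcal N$ be the ideal of $J_1[2]$. For $r\geq1$, put
$$\mathcal D_r(\phi)=\{s\in H^0(J_1,\kappa_1^*\O(2p-2r))\mid\mathcal N^rs\subset\mathcal I\},$$
the condition being read in local trivializations. We shall see that admissible maps produce elements of these spaces, and then that there are very few such elements.

\begin{lem}\label{matrix}
Let $\mathcal R=k[[\zeta_1,\zeta_2]]$ and let $f$ be a column vector whose entries $f_1,f_2$ form a system of parameters of $\mathcal R$. Let $N,N'$ be $2\times2$ matrices over $\mathcal R[[t]]$ with determinant zero, both congruent to $f\,{}^tf$ modulo $t$. If $N'\equiv N$ modulo $t^r$, with $r\geq1$, then the entries of $t^{-r}(N'-N)$ at $t=0$ lie in the ideal $(f_1,f_2)$.
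\end{lem}
\dem As $\mathcal R[[t]]$ is factorial, $N=\xi\,{}^t\eta$ and $N'=\xi'\,{}^t\eta'$ for some column vectors. Since $f_1$ and $f_2$ are coprime, a vector over $\mathcal R$ which is proportional to $f$ lies in $\mathcal Rf$. After rescaling by units, we may therefore assume that all four vectors reduce to $f$ modulo $t$.

Suppose that $\xi'=\xi+t^j\alpha$ and $\eta'=\eta+t^j\beta$ with $1\leq j\leq r$. At $t=0$, the matrix $t^{-j}(N'-N)$ equals $\alpha(0)\,{}^tf+f\,{}^t\beta(0)$. If $j=r$, we are done. If $j<r$, this matrix is zero, so $\alpha(0)=\lambda f$ and $\beta(0)=-\lambda f$ with $\lambda\in\mathcal R$. Dividing $\xi'$ and multiplying $\eta'$ by $1+\lambda t^j$, we can replace $j$ by $j+1$. \fin

\begin{lem}\label{local}
Let $\Phi$ be admissible and let $\phi$ be as in Lemma \ref{lift}.

(1) The section $\kappa_1^*S_\Phi$ lies in $\mathcal D_1(\phi)$.

(2) Let $\Psi$ be admissible, with $\Psi\equiv\Phi$ modulo $K_1^{j+1}$ and $S_\Psi=S_\Phi+K_1^j\sigma$. If $2j+1<p$, then $\kappa_1^*\sigma$ lies in $\mathcal D_{2j+1}(\phi)$.
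\end{lem}
\dem We work in affine charts. At a node of $\Kum_X$, the Morse lemma gives formal coordinates on $M_X$ which form a symmetric $2\times2$ matrix $g$ with $K=\det g$. On $J$, the $g_{ij}$ generate the square of the maximal ideal and satisfy $g_{11}g_{22}=g_{12}^2$. By factoriality, $\kappa^*g=\zeta\,{}^t\zeta$ for a column $\zeta$ of formal coordinates on $J$.

Let $a\in\phi^{-1}(J[2])$ and $\mathcal R=\widehat\O_{J_1,a}$. Take $g$ and $\zeta$ as above at the point $\phi(a)+c$, and let $f$ be the pull-back of $\zeta$ to $\mathcal R$. Its entries generate $\mathcal I\mathcal R$. We choose a map $\gamma:\mathrm{Spec}\,\mathcal R[[t]]\to M_{X_1}$, equal to $\kappa_1$ modulo $t$, such that
$$\gamma^*K_1=-(th)^2\qquad\text{with }h\in\mathcal R .$$
\begin{itemize}
\item If $a\notin J_1[2]$, the completed local ring of $M_{X_1}$ at $\kappa_1(a)$ is isomorphic to $\mathcal R[[K_1]]$, and we can take $h=1$.
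\item If $a\in J_1[2]$, let $g',\zeta'$ be coordinates as above for the node $\kappa_1(a)$. Put $\gamma^*g'=\zeta'\,{}^t\zeta'-t^2v\,{}^tv$ with $v\in k^2$. Then $h=\zeta'\wedge v$ is an arbitrary linear form in $\zeta'$.
\end{itemize}
In both cases, for $r<p$, the elements $h^r$ so obtained generate $\mathcal N^r\mathcal R$.

Let $y_i=1$ be the chart used on $M_X$, and set
$$N_\Phi=\gamma^*\Phi^*g+th\,\gamma^*\!\left(\frac{S_\Phi}{\Phi_i^2}\right)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
This matrix is congruent to $f\,{}^tf$ modulo $t$. Its determinant is $\gamma^*((K(\Phi)-K_1S_\Phi^2)/\Phi_i^4)=0$. Apply Lemma \ref{matrix} to $f\,{}^tf$ and $N_\Phi$, with $r=1$, and take the antisymmetric part. We get $h\,\kappa_1^*S_\Phi\in\mathcal I\mathcal R$, which proves (1).

In (2), the symmetric parts of $N_\Psi$ and $N_\Phi$ agree modulo $t^{2j+2}$. Their antisymmetric parts differ, modulo $t^{2j+2}$, by $\pm(th)^{2j+1}\gamma^*(\sigma/\Phi_i^2)$. Lemma \ref{matrix} with $r=2j+1$ gives $h^{2j+1}\kappa_1^*\sigma\in\mathcal I\mathcal R$. \fin

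\subsection{Two vanishing lemmas}

\begin{lem}\label{theta}
Let $\phi:J_1\to J$ be an isogeny with $\phi^*\Theta\equiv p\,\Theta_1$.

(1) One has $\mathcal D_r(\phi)=0$ for $r\geq2$, and $\dim\mathcal D_1(\phi)\leq1$.

(2) If $\mathcal D_1(\phi)\neq0$, then $\phi=V_J\circ\alpha^*$ for an automorphism $\alpha$ of $X_1$.
\end{lem}
\dem Let $\mathfrak m$ and $\mathfrak m_1$ be the ideals of the origins of $J$ and $J_1$. A line bundle $\equiv\Theta$ has a one-dimensional space of sections. Those whose sections vanish at the origin form the irreducible curve $\mathcal C=\{\O(\Theta-a)\mid a\in\Theta\}$ in $\mathrm{Pic}\,J$. Define $\mathcal C_1\subset\mathrm{Pic}\,J_1$ in the same way. We first prove:

\smallskip
$(*)$ \emph{If $N\equiv p\,\Theta_1$ has a non-zero section vanishing on the scheme $\ker\phi$, then $N\in\phi^*\mathcal C$.}
\smallskip

Write $N=\phi^*N'$ with $N'\equiv\Theta$. Since $\phi$ is flat, the hypothesis says that $H^0(J,N'\otimes\mathfrak m\otimes\phi_*\O)\neq0$. The bundle $\phi_*\O$ is associated with the regular representation of $\ker\phi$. This group scheme is finite and commutative, so its simple representations have dimension one. Hence $\phi_*\O$ is an iterated extension of line bundles $\chi$ with $\phi^*\chi$ trivial. For one of them $N'\otimes\chi\in\mathcal C$, and $(*)$ follows.

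Now $\kappa_1^*\O(2p-2r)$, $\mathcal I$ and $\mathcal N$ are the pull-backs, under multiplication by 2, of $\O((p-r)\Theta_1)$, of the ideal of $\ker\phi$, and of $\mathfrak m_1$. Decomposing under $J_1[2]$, we see that $\mathcal D_r(\phi)$ is the direct sum of the spaces
$$\mathcal D_r(\phi,L)=\{s\in H^0(J_1,L)\mid\mathfrak m_1^rs\text{ vanishes on }\ker\phi\},$$
where $L$ runs over the 16 twists of $\O((p-r)\Theta_1)$ by 2-torsion line bundles.

Suppose that $0\neq s\in\mathcal D_r(\phi,L)$. Multiply $s$ by non-zero sections of $N_1,\dots,N_r\in\mathcal C_1$. By $(*)$,
$$L\otimes N_1\otimes\dots\otimes N_r\in\phi^*\mathcal C .$$
For $r\geq2$ the left side sweeps out a surface, a contradiction. For $r=1$ we get an equality of irreducible curves
\begin{equation}\label{curves}
L\otimes\mathcal C_1=\phi^*\mathcal C .
\end{equation}
It determines $L$, because no non-zero translation preserves $\Theta_1$.

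Restriction to $\ker\phi$ maps $\mathcal D_1(\phi,L)$ into the socle of the local ring of $\ker\phi$ at the origin. This ring is a complete intersection of dimension zero, so its socle is a line. The restriction is injective: otherwise $(*)$ would give $L\otimes N_1\in\phi^*\mathcal C$ for \emph{every} $N_1\equiv\Theta_1$. This proves (1).

Let $\phi^t:J\to J_1$ be the dual of $\phi$ for the principal polarizations. By (\ref{curves}), $\phi^t(\Theta)$ is a translate of $\Theta_1$. These divisors are Abel--Jacobi images of $X$ and $X_1$. So there is a non-constant map $\nu:X\to X_1$ with $\phi^t=\nu_*$, that is, $\phi=\nu^*$. From $\deg\phi=p^2$ and $\nu_*\nu^*=\deg\nu$ we get $\deg\nu=p$. By Hurwitz's formula $\nu$ is inseparable. Hence $\nu=\alpha\circ F$ for an automorphism $\alpha$ of $X_1$. \fin

\begin{lem}\label{tangent}
Let $G_0,\dots,G_3$ be forms of degree $d<p$ such that $K_1$ divides $\sum G_i\cdot(\partial_iK)(V)$. Then $K_1$ divides each $G_i$.
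\end{lem}
\dem On $J^\circ=J\setminus J[2]$, let $\mathcal T\subset\kappa^*\O(1)^{\oplus4}$ be the kernel of $(\partial_iK)$. The map $\kappa$ is \'etale from $J^\circ$ onto the smooth locus of $\Kum_X$. So Euler's sequence makes $\mathcal T$ an extension of the trivial bundle $T_{J^\circ}$ by $\O$. The $G_i$ give a section of $V_J^*\mathcal T\otimes\kappa_1^*\O(d-p)$ outside a finite subset of $J_1$. This bundle is an iterated extension of copies of $\kappa_1^*\O(d-p)$, whose inverse is ample on $J_1$. So the section is zero. \fin

\subsection{The main theorem}

\begin{theo}\label{main}
Let $X$ be a smooth proper curve of genus 2 in odd characteristic $p$. Let $\mathcal S$ be the set of rational maps $M_{X_1}\dashrightarrow M_X$ given by four coprime forms of degree $p$ whose restriction to each invariant line is defined and equal to that of $V$.

(1) If $p\leq7$, then $\mathcal S=\{V\}$. If $p\geq11$, then $\mathcal S$ contains infinitely many $J[2]$-equivariant maps.

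(2) The map $V$ is the only admissible element of $\mathcal S$ if and only if some $P_\tau$ is ordinary.
\end{theo}
\dem Let $\Phi\in\mathcal S$. On an invariant line the $V_i$ have no common zero, so $(\Phi_i)$ is a non-zero constant multiple of $(V_i)$ there. Two lines that meet give the same constant, and $\Gamma$ is connected. We may therefore normalize $\Phi$ so that
\begin{equation}\label{norm}
\Phi_i-V_i\ \text{ vanishes on }\Gamma\qquad(i=0,\dots,3).
\end{equation}

\emph{Proof of (1).} For $p\leq7$, apply Lemma \ref{septic}. For $p\geq11$, put $G_0=y_0^{p-8}R$ and $G_a=G_0\circ\pi_a$. The $G_i$ vanish on $\Gamma$, and $(G_i)$ commutes with the matrices of Lemma \ref{prym}(2). For all but finitely many $\lambda\in k$, the forms $V_i+\lambda G_i$ are coprime. They define equivariant elements of $\mathcal S$, which are pairwise distinct because they all satisfy (\ref{norm}).

\medskip
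\emph{Proof of (2) when some $P_\tau$ is ordinary.} Let $\Phi\in\mathcal S$ be admissible. By Lemma \ref{prym}(1), there is a point $\xi\in\Gamma\cap\Kum_{X_1}$ with $S(\xi)\neq0$. By (\ref{norm}), $S_\Phi^2=S^2$ on $\Gamma$. We choose the sign of $S_\Phi$ so that $S_\Phi(\xi)=S(\xi)$.

Take $\phi$ and $c$ as in Lemma \ref{lift}. By Lemma \ref{local}(1), $\kappa_1^*S_\Phi$ is a non-zero element of $\mathcal D_1(\phi)$. So $\phi=V_J\circ\alpha^*$ by Lemma \ref{theta}(2). If $a\in J_1$ has order 4, then $\kappa_1(a)$ is fixed by $2a$ and lies on $\Gamma$. Hence
$$\phi(a)+c=\pm V_J(a).$$
Multiplying by 2, we see that $\alpha^*$ is the identity on $J_1[2]$. So $\alpha$ fixes the six Weierstrass points and $\phi=\pm V_J$. It follows that $c\in\{0,2V_J(a)\}$ for every $a$ of order 4, whence $c=0$.

Thus $\Phi$ and $V$ define the same morphism on $\Kum_{X_1}$. The two quadruples of forms differ there by a constant factor, which is 1 by evaluation at $\xi$. Moreover $\kappa_1^*S_\Phi$ and $\kappa_1^*S$ lie on the line $\mathcal D_1(V_J)$ and take the same non-zero value over $\xi$. So for $j=1$ we can write
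\begin{equation}\label{ind}
\Phi_i=V_i+K_1^jG_i,\qquad S_\Phi=S+K_1^j\sigma .
\end{equation}

Assume (\ref{ind}) for some $j\geq1$. If $4j>p$, then $G_i=0$ and $\Phi=V$. Otherwise, Taylor's formula gives
$$K_1^j\sum G_i\cdot(\partial_iK)(V)\equiv K(\Phi)-K(V)=K_1(S_\Phi^2-S^2)\equiv0\pmod{K_1^{j+1}} .$$
By Lemma \ref{tangent}, $K_1$ divides the $G_i$. Since $3\leq2j+1<p$, Lemmas \ref{local}(2) and \ref{theta}(1) give $\kappa_1^*\sigma\in\mathcal D_{2j+1}(V_J)=0$. So $K_1$ divides $\sigma$, and (\ref{ind}) holds for $j+1$. By induction, $\Phi=V$.

\medskip
\emph{Proof of (2) when all the $P_\tau$ are supersingular.} We show that the formula $\Fr:(y_i)\mapsto(y_i^p)$, now read as a map $M_{X_1}\to M_X$, defines an admissible element of $\mathcal S$. It differs from $V$, because it has no base point.

Let $\Delta=P_\tau/\{\pm1\}$ be an invariant line of $M_X$. The map $V\circ\Fr:\Delta\to\Delta$ is induced by multiplication by $p$, so it is purely inseparable of degree $p^2$. As $\Delta$ is defined over $\F_{p^2}$, this map is $\beta\circ\Fr^2$ for an automorphism $\beta$ of $\Delta$.

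The points of order 4 of $P_\tau$ have six images in $\Delta$, and $V\circ\Fr$ fixes them since $p\equiv\pm1$ modulo 4. Each of them is also fixed by an element of $J[2]$ other than $0$ and $\tau$. It is thus the intersection of two invariant lines, and it is rational over $\F_{p^2}$. So $\beta$ fixes six points and is the identity. This proves that $V=\Fr$ on $\Delta_1$, hence that $\Fr\in\mathcal S$.

Multiplication by $p$ also fixes the four points of $\Delta\cap\Kum_X$, which are therefore rational over $\F_{p^2}$. For the coordinate lines, this gives $k_1,k_2,k_3\in\F_{p^2}$. On the line $y_1=y_0$, $y_3=y_2$, the form $K$ becomes
$$(2+k_1)(y_0^4+y_2^4)+2(k_0+k_2+k_3)y_0^2y_2^2 .$$
Its roots are distinct, so $2+k_1\neq0$ and $k_0\in\F_{p^2}$ as well. Hence $K(\Fr)=K_1^p=K_1\cdot(K_1^m)^2$, and $\Fr$ is admissible. \fin

\Rq Preserving the Kummer surfaces would not be a sufficient condition in (2). For $p\geq13$, the choice $G_0=K_1y_0^{p-12}R$ in the proof of (1) gives infinitely many equivariant maps which agree with $V$ on $\Gamma\cup\Kum_{X_1}$.

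\Rq \label{ex} The $P_\tau$ are the double covers of $\P^1$ branched at four of the six points $e_i$ ([Mu], Section 7). So, for a given $p$, only finitely many curves have all their $P_\tau$ supersingular. By the theorem there are none for $p\leq7$. For $Y^2=x^5-x$, the branch points are the vertices of an octahedron, and the $P_\tau$ have $j$-invariant $1728$ or $128$. Both are supersingular for $p=31$. For the first, this is because $31\equiv3$ modulo 4. For the second, $128\equiv-96^3$ modulo 31, the curve with $j=-96^3$ has complex multiplication by $\mathbb Q(\sqrt{-19})$, and 31 is inert in this field.

\section{The equations of $V$ for all odd $p$}

\subsection{The Pfaffian formula}

Let $B(y)$ be the matrix (\ref{B}). Let $\Omega(y)$ be the alternating matrix of size $6m$ with entries
$$\Omega_{(i,r),(j,s)}=B_{ij}(y)\,\frac{(e_j-e_i)^r(e_i-e_j)^s}{(r+s)!}\qquad(1\leq i,j\leq6,\ \ 1\leq r,s\leq m).$$
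The factorials are invertible, since $r+s<p$.

\begin{theo}\label{pf}
Let $X$ be a smooth proper curve of genus 2 in odd characteristic $p=2m+1$. In the coordinates of Proposition \ref{coord}, and up to a common non-zero constant,
$$V_0=y_0^{1-m}\,\Pf\,\Omega(y),\qquad V_a=V_0\circ\pi_a\quad(a=1,2,3).$$
The coefficient of $y_0^p$ in $V_0$ is not zero.
\end{theo}
\dem The formula for $V_a$ is Lemma \ref{prym}(2). To find $V_0$, we compute $\red(\Lambda_y)$ in the chart $y_0=1$.

For each $a$, the polynomials $(x-e_{2a-1})^n(x-e_{2a})^{p-1-n}$, $0\leq n<p$, form a basis of $U$. Therefore
$$U=I_{2a-1}\oplus I_{2a}\oplus kc_a,\qquad c_a=\left(\frac{(x-e_{2a-1})(x-e_{2a})}{d_a}\right)^m .$$
The line $kc_a$ is the orthogonal of the first two summands, and $\ell_{2a-1}(c_a)=\ell_{2a}(c_a)=\langle c_a,c_a\rangle=1$. Let $T_a$ act by $1$, $-1$, $0$ on the three summands. It is skew-adjoint, because the first two are isotropic. With $A=A(y)$, we get an alternating form on $U^3$ :
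$$\mu(\tilde u,u)=\sum_a\langle\tilde u_a,(Au)_a-T_au_a\rangle .$$
Using the $a$-th decomposition in the $a$-th factor, write $U^3=I\oplus C$, where $I=\bigoplus_iI_i$ and $C=\bigoplus_akc_a$.

An element of $\Lambda_y\otimes U$ is a pair $(u,v)$ with $u\in U^3$ and $v=Au$. It lies in $\Sigma(\Lambda_y)$ if and only if
$$u_a+v_a\in I_{2a-1}\oplus kc_a\quad\text{and}\quad u_a-v_a\in I_{2a}\oplus kc_a\qquad(a=1,2,3).$$
This amounts to $v_a-T_au_a\in kc_a$ for all $a$, that is, to $\mu(I,u)=0$. The image $(u',v')\in k^6$ of such an element under $\ell$ is given by
$$u'_a=\langle c_a,u_a\rangle,\qquad v'_a=\langle c_a,v_a\rangle=\mu(c_a,u).$$

Fix a basis of $I$. Let $D$ be the Pfaffian of $\mu$ on $I$. For $a\neq b$, let $D_{ab}$ be its Pfaffian on $I\oplus kc_a\oplus kc_b$. At $y=(1,0,0,0)$ we have $D\neq0$, because $I_{2a-1}$ and $I_{2a}$ are in perfect duality. Wherever $D\neq0$, there is a unique $\hat c_a\in c_a+I$ which is $\mu$-orthogonal to $I$, and these three vectors give a basis of $\Sigma(\Lambda_y)$. So $\red(\Lambda_y)$ is the graph $v'=A'u'$, where
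\begin{equation}\label{schur}
A'_{ab}=\mu(\hat c_a,\hat c_b)=D_{ab}/D .
\end{equation}
By Proposition \ref{red} and (\ref{graph}), $V$ is the rational map $(D:D_{32}:D_{13}:D_{21})$.

These four polynomials in $y_1,y_2,y_3$ have degree at most $p$. Indeed, $\mu=\mu_0+\mu_1$, where $\mu_0$ is constant and $\mu_1$ is linear in $y_1,y_2,y_3$. Since $A$ has rank $\leq2$, the form $\mu_1$ has rank $\leq2p$. On any subspace of even dimension, $\Pf(\mu_0+t\mu_1)$ then has degree $\leq p$ in $t$, as one sees in a basis adapted to the kernel of $\mu_1$. Once homogenized to degree $p$, our four polynomials define the same map as the coprime forms $V_i$ of degree $p$. So they are equal to the $V_i$ up to a constant.

It remains to write down $D$. Take the basis $f_{i,r}=(x-e_i)^{m+r}/(m+r)!$, $1\leq r\leq m$, of $I_i$. By construction, $\mu(f_{i,r},f_{j,s})=B_{ij}(y)\langle f_{i,r},f_{j,s}\rangle$. Expanding at $e_i$ gives
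$$\langle f_{i,r},f_{j,s}\rangle=\frac{(e_i-e_j)^{r+s}}{(m+r)!\,(m-r)!\,(r+s)!}
=(-1)^{m+1}\,\frac{(e_j-e_i)^r(e_i-e_j)^s}{(r+s)!},$$
because $(m+r)!\,(m-r)!=(-1)^{m+r+1}$ by Wilson's theorem. Hence $D=\pm\Pf\,\Omega(1,y_1,y_2,y_3)$. Finally, $\Pf\,\Omega(y)$ is homogeneous of degree $3m=p+m-1$. \fin

\Rq For $p=3$ the Pfaffian has size 6. Expanding it and normalizing, one finds
$$V_0=y_0^3+2\sum_ak_ay_0y_a^2+2k_0y_1y_2y_3=\partial K/\partial y_0 ,$$
which is the polar map of [LP2].

\subsection{Consequences}

The next statement answers Question 1 of [Du1], which asks whether the equations found for a general curve in characteristics 5 and 7 hold for all curves.

\begin{cor}
Normalize $V_0$ so that $y_0^p$ has coefficient 1. Then its coefficients are given by elements of $\F_p[e_1,\dots,e_6,(d_1d_2d_3)^{-1}]$ which do not depend on $X$. In particular, an expression for one of them as a polynomial in $k_0,\dots,k_3$ which is valid for a general curve is valid for every curve.
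\end{cor}
\dem The matrix $\Omega(1,0,0,0)$ is block diagonal. Its Pfaffian is $(d_1d_2d_3)^{m(m+1)}$ times an element of $\F_p$, which is not zero by Theorem \ref{pf}. This gives the first assertion. The second follows by density, as the $k_i$ lie in the same ring. \fin

\begin{cor}
Let $U'$ be the space of polynomials of degree $<p-1$. Up to a constant, the form $S$ of Proposition \ref{adm} is given in the chart (\ref{graph}) by the determinant of the natural map
$$\Lambda_y\otimes U'\longrightarrow\bigoplus_{i=1}^6k[x]/(x-e_i)^m .$$
\end{cor}
\dem We keep the notation of the proof of Theorem \ref{pf}. Let $\lambda:U^3\to I^*=\bigoplus U/I_i^\perp$ be the map $u\mapsto\mu(\cdot,u)$. Up to the signs of three components, it is the natural projection of $\Lambda_y\otimes U$, and its kernel is $\Sigma(\Lambda_y)$. The isometry $\ell(f)\mapsto f^{\rm top}$ of (\ref{isom}) thus has determinant $\det(\lambda,u^{\rm top})/\det(\lambda,u')$, where both pairs are maps $U^3\to I^*\oplus k^3$. Up to constants, the numerator is the determinant of the statement and the denominator is $D^2$. Taking discriminants in (\ref{isom}) shows that the square of this quotient is a constant multiple of $K(V)/(V_0^4K_1)=S^2/V_0^4$. \fin

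\Rq Lemma \ref{DR}, Proposition \ref{red} and formula (\ref{schur}) use nothing specific to genus 2. With 6 and 3 replaced by $2g+2$ and $g+1$, the same proofs compute $\Lambda(F^*E_1)$ from $\Lambda(E_1)$ on any hyperelliptic curve of genus $g$.

\section{Further questions}

{\bf Question 1 :} Suppose that all the $P_\tau$ are supersingular. Theorem \ref{pf} still gives $V$, and Theorem \ref{main} gives a second admissible map with the same restriction to the lines. We have not decided whether there can be a third.

\medskip
\noindent{\bf Question 2 :} For a non-hyperelliptic curve of genus 3, the lines are replaced by 126 Kummer surfaces ([Du2]). Is there a condition analogous to (\ref{double}) under which these surfaces determine $V$ for all odd $p$ ?

\bigskip
\noindent{\Large\bf References}

\begin{enumerate}
\item[{[DR]}] \textsc{U. V. Desale, S. Ramanan}: \emph{Classification of vector bundles of rank 2 on hyperelliptic curves}, Invent. Math. {\bf38} (1976), 161--185.

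\item[{[Du1]}] \textsc{L. Ducrohet}: \emph{The action of the Frobenius map on rank 2 vector bundles over genus 2 curves in small characteristics}, arXiv : math/0512597.

\item[{[Du2]}] \textsc{L. Ducrohet}: \emph{The Frobenius action on rank 2 vector bundles over curves in small genus and small characteristic}, Ann. Inst. Fourier {\bf59} (2009), arXiv : 0803.1380.

\item[{[Du3]}] \textsc{L. Ducrohet}: \emph{Frobenius inverse image of the semi-stable boundary in the moduli space of vector bundles}, arXiv : 0904.1274.

\item[{[vG]}] \textsc{B. van Geemen}: \emph{Schottky-Jung relations and vector bundles on hyperelliptic curves}, Math. Ann. {\bf281} (1988), 431--449.

\item[{[KW]}] \textsc{Y. Kondo, Y. Wakabayashi}: \emph{Explicit computation of the generic degree of the generalized Verschiebung in rank two}, arXiv : 2509.03993.

\item[{[LnP]}] \textsc{H. Lange, C. Pauly}: \emph{On Frobenius-destabilized rank-2 vector bundles over curves}, arXiv : math/0309456.

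\item[{[LP2]}] \textsc{Y. Laszlo, C. Pauly}: \emph{The Frobenius map, rank 2 vector bundles and Kummer's quartic surface in characteristic 2 and 3}, Adv. Math. {\bf185} (2004), 246--269.

\item[{[Mu]}] \textsc{D. Mumford}: \emph{Prym varieties. I}, Contributions to analysis, Academic Press, 1974, 325--350.

\item[{[NR]}] \textsc{M. S. Narasimhan, S. Ramanan}: \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. {\bf89} (1969), 14--51.

\item[{[SYZ]}] \textsc{R. Sun, J. Yang, K. Zuo}: \emph{Projective crystalline representations of \'etale fundamental groups and twisted periodic Higgs-de Rham flow}, arXiv : 1709.01485.

\item[{[To]}] \textsc{J. Tong}: \emph{Diviseur th\^eta et formes diff\'erentielles}, arXiv : 0712.2046.

\item[{[Zh]}] \textsc{S. Zhang}: \emph{Polynomiality of the generalized Verschiebung degree}, arXiv : 2606.26070.
\end{enumerate}

\end{document}
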